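\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\git{/\!\!/}

\title{Hirzebruch class of singular symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Hirzebruch class for singular symplectic quotients, and prove for it the Hodge index theorem and a Bia\l ynicki-Birula formula.
\end{abstract}

\maketitle

Weber \cite{We} showed that the Bia\l ynicki-Birula decomposition of the $\chi_y$-genus is a limit of the localization formula. His theorem covers singular algebraic varieties. In symplectic geometry he treats only manifolds, because no definition of the $\chi_y$-genus was available for singular spaces.

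We give a definition for the reduced spaces of Hamiltonian actions of a compact connected Lie group, with arbitrary stabilizers and without a K\"ahler assumption. The invariant is adapted to intersection cohomology, and it agrees with the Hodge-theoretic genus when the manifold is projective. Its values at $y=-1,0,1$ are the intersection Euler characteristic, the Todd genus and the Goresky--MacPherson signature (Theorem \ref{class}). The main result, Theorem \ref{main}, decomposes it for a Hamiltonian circle action. An isolated singular fixed point contributes the cohomology of its attracting cone, with coefficients in the intersection complex.

The method comes from Kirwan's computation of intersection Betti numbers of projective quotients \cite{Ki2,Ki3}. We combine it with the symplectic desingularization of Meinrenken--Sjamaar \cite{MS}, who treated the Riemann--Roch number, which is the case $y=0$. Algebraic formulas of a similar shape are in \cite{CMS}. Intersection cohomology of symplectic quotients was studied in \cite{LT,KW}.

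These results fall short of the principal open problem in this area, the hard Lefschetz property for Hamiltonian circle actions with isolated fixed points. We do not settle it, see \S\ref{open}.

\tableofcontents

\section{Localization of the $\chi_y$-genus for orbifolds}

Let $S$ be a compact symplectic orbifold of dimension $2m$, not necessarily effective. Choose a compatible almost complex structure. A \emph{finite local system} $\cL$ is a flat real orbifold vector bundle with finite monodromy. We give it a flat positive definite metric, and use the same letter for its sheaf of flat sections on the underlying space.

At a point $(s,g)$ of the inertia orbifold let $x_a$ be the Chern roots of the part of $TS$ fixed by $g$. Let $x_b$ be the remaining roots, and $\zeta_b$ the corresponding eigenvalues of $g$. Define $td_y(S;\cL)\in H_*(S;\C)[y]$ as the push-forward from the inertia orbifold of
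\begin{equation}\label{kaw}
{\rm tr}(g|\cL)\;\prod_a x_a\frac{1+ye^{-x_a}}{1-e^{-x_a}}\;
\prod_b\frac{1+y\zeta_b^{-1}e^{-x_b}}{1-\zeta_b^{-1}e^{-x_b}}\,.
\end{equation}
Its degree is denoted by $\chi_y(S;\cL)$.

By Kawasaki's index theorem \cite{Ka2}, the coefficient of $y^p$ in $\chi_y(S;\cL)$ is the index of the Dolbeault--Dirac operator twisted by $\Lambda^pT^*S\otimes\cL$. So $\chi_y(S;\cL)\in\Z[y]$, and the usual properties hold.
\begin{itemize}
\item[(i)] $\chi_{-1}(S;\cL)$ is the Euler characteristic of $H^*(S;\cL)$.
\item[(ii)] The component of $td_1(S;\cL)$ in $H_{2k}$ is $2^k$ times the component of the twisted $L$-class $L(S;\cL)$. This is the signature theorem \cite{Ka1,Ka2}, applied to the suborbifolds with trivial normal bundle which define the $L$-class.
\item[(iii)] $\chi_y(S;\cL)=(-y)^m\chi_{1/y}(S;\cL)$.
\item[(iv)] If $S$ is K\"ahler, then $\chi_y(S;\cL)=\sum(-1)^qy^ph^{p,q}(S;\cL)$.
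\end{itemize}

Suppose the circle $T$ acts on $S$ in a Hamiltonian way. For a fixed component $F$ let $n^+(F)$ be the number of positive normal weights. We write $P_t$ for Poincar\'e polynomials. For manifolds the following formulas go back to Kosniowski \cite{Ko} and Frankel \cite{Fr}.

\begin{proposition}\label{orb}
We have
\begin{equation}
\chi_y(S;\cL)=\sum_F(-y)^{n^+(F)}\chi_y(F;\cL),\qquad
P_t(S;\cL)=\sum_F t^{2n^+(F)}P_t(F;\cL).
\end{equation}
\end{proposition}

\begin{proof}
After passing to a finite cover of $T$ the action lifts to $\cL$. We use the limit argument of \cite{We}.

By the fixed point formula for orbifolds \cite{Ve}, the equivariant $\chi_y$-genus is a sum of integrals over the inertia orbifolds of the components $F$. The integrand is (\ref{kaw}) for $F$, multiplied by one factor
\begin{equation}
\frac{1+y\zeta^{-1}e^{-x-w\tau}}{1-\zeta^{-1}e^{-x-w\tau}}
\end{equation}
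for each normal root $x$. Here $w\ne0$ is its rational weight and $\tau$ is the equivariant parameter, which we take real. When $\tau\to-\infty$ this factor tends to $-y$ for $w>0$ and to $1$ for $w<0$. It also has a finite limit at $+\infty$.

On the other hand, an equivariant index is a finite linear combination of functions $e^{a\tau}$ with $a$ rational. If it has finite limits at both ends, it is constant. This proves the first formula.

For the second, filter $S$ by the Hamiltonian, with the sign chosen so that the Morse index of $F$ is $2n^+(F)$. The equivariant Euler class of the negative normal bundle has a nonzero scalar as its leading coefficient in $\tau$. It therefore acts injectively on $H^*(F;\cL)[\tau]$, and the filtration is equivariantly perfect. It follows that $H^*_T(S;\cL)$ is a free $\R[\tau]$-module with Poincar\'e series $(1-t^2)^{-1}\sum t^{2n^+(F)}P_t(F;\cL)$. This gives the formula.
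\end{proof}

\section{Singular quotients and their desingularization}

Let $K$ be a compact connected Lie group and $M$ a compact connected Hamiltonian $K$-manifold. Assume that the zero level $Z$ of the moment map is nonempty, and put $Q=Z/K$.

For $z\in Z$ let $H$ be the stabilizer and $W=(T_zKz)^\omega/T_zKz$ the symplectic slice. We regard $W$ as a unitary representation of $H$.

\begin{theorem}[Sjamaar--Lerman, \cite{SL}]
The space $Q$ is stratified by symplectic manifolds. Near $q=[z]$ it is modeled on a neighbourhood of the vertex of the affine cone
\begin{equation}
X_q=W\git H_\C={\rm Spec}\,\C[W]^H.
\end{equation}
\end{theorem}

We use a coarser decomposition. From now on a \emph{stratum} is a connected component of the set on which the identity component $R$ of the stabilizer has a given conjugacy class. The strata are symplectic orbifolds, and one of them is open and dense. For a stratum $S$ which is not open write $W=W^R\oplus N$ and put
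\begin{equation}
C=N\git R_\C,\qquad E=\P(N)\git R_\C,\qquad C'=({\rm Bl}_0N)\git R_\C .
\end{equation}
The map $C'\to C$ is projective and birational. It replaces the vertex by $E$. We denote $\dim_\C C$ by $c(S)$.

\begin{theorem}[Kirwan \cite{Ki2}, Meinrenken--Sjamaar {\cite[\S4]{MS}}]\label{tower}
There is a sequence of quotients of Hamiltonian $K$-manifolds with compact zero levels
\begin{equation}
Q=Q_0\longleftarrow Q_1\longleftarrow\dots\longleftarrow Q_r
\end{equation}
with the following properties.
\begin{enumerate}
\item The space $Q_r$ has one stratum, so it is an orbifold.
\item The map $Q_{i+1}\to Q_i$ is a homeomorphism away from finitely many closed strata, called the centers. Near a center it is the orbifold bundle of the maps $C'\to C$. The transition functions come from unitary maps of $N$ which normalize the action of $R$.
\item At each stage the germ of the Hamiltonian manifold along its zero level is independent of the choices, up to a deformation which keeps the zero level fixed.
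\end{enumerate}
\end{theorem}

\begin{remark}\rm\label{choices}
One step of the construction is a small symplectic blow-up. It is performed along an invariant symplectic submanifold in which the part of the zero level lying over the center is coisotropic. We use two features of it.

(a) The construction and its uniqueness rest on equivariant normal forms and Moser's argument. So they are local over $Q$. They can also be made invariant under a Hamiltonian circle action commuting with $K$.

(b) Suppose the manifold is algebraic and K\"ahler, and the quotient is the GIT quotient. Then one can blow up the union of the closed $K_\C$-orbits over the center, which is smooth and closed in the semistable locus. Near a compact set, a small K\"ahler blow-up is equivariantly a symplectic blow-up. Hence Kirwan's algebraic sequence is one of the admissible sequences.
\end{remark}

\section{The main result}

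Intersection cohomology is taken with real coefficients and the middle perversity. The complex $IC$ is normalized to be the constant sheaf in degree zero on the regular part. Let $\dim_\R Q=2n$.

\begin{theorem}\label{class}
There is a class $Itd_y(Q)\in H_*(Q;\C)[y]$, depending only on the Hamiltonian $K$-manifold $M$, whose degree $I\chi_y(Q)$ lies in $\Z[y]$. It has the following properties.
\begin{enumerate}
\item If $Q$ has one stratum, then $Itd_y(Q)=td_y(Q;\R)$.
\item If $M$ is projective with a linear action and the Fubini--Study moment map, then
\[I\chi_y(Q)=\sum_{p,q}(-1)^qy^p\dim IH^{p,q}(Q).\]
\item $I\chi_{-1}(Q)$ is the Euler characteristic of $IH^*(Q)$, and $I\chi_0(Q)$ is the Todd genus of $M$.
\item The component of $Itd_1(Q)$ in $H_{2k}$ is $2^k$ times the component of the Goresky--MacPherson $L$-class. In particular $I\chi_1(Q)$ is the signature $\sigma(Q)$.
\item $I\chi_y(Q)=(-y)^nI\chi_{1/y}(Q)$.
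\end{enumerate}
\end{theorem}

Now let a Hamiltonian action of the circle $T$ on $M$ commute with $K$. Suppose $q=[z]$ is an isolated point of $Q^T$. The stabilizer $\widehat H$ of $z$ in $K\times T$ is an extension of $T$ by $H$, and it acts on $W$. We choose the unitary structure $\widehat H$-invariant. Then $\C^*$ acts algebraically on $X_q$, and the vertex is the only fixed point. Set
\begin{equation}
X_q^+=\{x\in X_q:\lim_{\lambda\to0}\lambda\cdot x=0\},\qquad
p_q(u)=\sum_j\dim H_c^{2j}(X_q^+;IC_{X_q})\,u^j.
\end{equation}
The polynomial $p_q$ is determined by the slice representation. At a smooth point it equals $u^{n^+(q)}$.

\begin{theorem}\label{main}
Assume that every component of $Q^T$ either lies in the open stratum or is a point. Let $F$ run over the components of the first kind and $q$ over the remaining ones. Then
\begin{align}
I\chi_y(Q)&=\sum_F(-y)^{n^+(F)}\chi_y(F)+\sum_qp_q(-y),\label{bb}\\
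\sum_k\dim IH^k(Q)\,t^k&=\sum_Ft^{2n^+(F)}P_t(F)+\sum_qp_q(t^2).\label{frankel}
\end{align}
\end{theorem}

For trivial $K$ formula (\ref{bb}) is the symplectic formula of \cite{We}. The two theorems together extend the signature formula of Jones--Rawnsley \cite{JR} to singular quotients.

\begin{corollary}\label{finite}
If $Q^T$ is finite, then $IH^*(Q)$ vanishes in odd degrees and
\begin{equation}
I\chi_y(Q)=\sum_j\dim IH^{2j}(Q)(-y)^j,\qquad
\sigma(Q)=\sum_j(-1)^j\dim IH^{2j}(Q).
\end{equation}
\end{corollary}

\begin{example}\rm
Let $H=S^1$ act on $W=\C^4$ with weights $(1,1,-1,-1)$, and let $T$ act with weights $(a_1,a_2,b_1,b_2)$. Then $X_q$ is the three-dimensional quadratic cone. Its vertex is an isolated fixed point when all $a_i+b_j$ are nonzero.

The polynomial $p_q$ can be read from a small resolution. If all $a_i+b_j$ are positive, then $X_q^+=X_q$ and $p_q=u^2+u^3$. If $a_1+b_j>0>a_2+b_j$ for both $j$, then $X_q^+$ is a plane and $p_q=u+u^2$. Thus one singular fixed point produces two cohomology classes.
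\end{example}

\section{Cohomology of linear quotients}

We call a graded Hodge structure \emph{of Tate type} if it vanishes in odd degrees and has type $(j,j)$ in degree $2j$.

\begin{proposition}\label{tate}
The spaces $IH^*(E)$ and $H_c^*(X_q^+;IC_{X_q})$ are of Tate type.
\end{proposition}

\begin{proof}
Let $V$ be a representation of a compact connected group $R$, with $\P(V)\git R_\C$ nonempty. We first construct a projective orbifold $Y$ with cohomology of Tate type and a surjection $f:Y\to\P(V)\git R_\C$.

Embed $R_\C$ in $SL_m$, and let $V'$ be the space of $m\times m$ matrices with the left action. The identity matrix gives a stable point $v'$ of $\P(V')$. Polarize $\P(V)\times\P(V')$ with a small weight on the second factor. Then semistable points project to semistable points of $\P(V)$. By the Hilbert--Mumford criterion $(v,v')$ is stable for every semistable $v$.

Now multiply by a much smaller generic rational coadjoint orbit of $R$. Stable points stay stable, and semistable points again project to semistable ones. The critical values of the moment map in a Weyl chamber lie in finitely many hyperplanes. So for a generic orbit every semistable point of the triple product is stable. Its quotient $Y$ is a projective orbifold which maps onto $\P(V)\git R_\C$. By Kirwan's surjectivity theorem \cite{Ki1}, $H^*(Y)$ is a quotient of the equivariant cohomology of the triple product. Hence it is of Tate type.

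By the decomposition theorem \cite{BBD,Sa}, the intersection complex of the target is a direct summand of $Rf_*\R_Y$. Taking $V=N$ proves the first claim.

For the second claim take $V=W\oplus\C$. The identity component of $\widehat H$ contains a central circle which maps onto $T$. Let this circle act on $W$, and trivially on the other summand and the other factors. We get a $\C^*$-action on $Y$ for which $f$ is equivariant.

Let $Y^\circ$ be the preimage of the affine chart $W\git R_\C$. The composition $g:Y^\circ\to W\git R_\C\to X_q$ is proper and surjective. So $H_c^*(X_q^+;IC_{X_q})$ is a direct summand of $H_c^*(g^{-1}X_q^+)$.

By properness, $g^{-1}X_q^+$ is the union of the Bia\l ynicki-Birula cells $G^+$ of the fixed components $G$ lying over the vertex. These cells can be ordered to give a filtration by closed subsets, and
\begin{equation}\label{cell}
H_c^*(G^+)=H^{*-2n^+(G)}(G)(-n^+(G)).
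\end{equation}
These groups are pure, so all connecting homomorphisms vanish. The same holds for the cells of the whole of $Y$. Therefore each group (\ref{cell}) is a subquotient of $H^*(Y)$, and the claim follows.
\end{proof}

\section{The effect of one blow-up}

Let $\pi:Q'\to Q$ be a step of Theorem \ref{tower}. The centers are disjoint, so we may assume that there is one center $S$. Put $c=c(S)$.

The structure group of the bundle with fiber $E$ is compact and acts by automorphisms of the polarized variety $E$. Its identity component acts trivially on $IH^*(E)$. So for $0\le2b\le c-1$ the primitive parts of $IH^{2b}(E)$ form a finite local system $\cP_S^b$ on $S$.

\begin{proposition}\label{step}
There is an isomorphism
\begin{equation}\label{dec}
R\pi_*IC_{Q'}\simeq IC_Q\oplus\bigoplus_b\;\bigoplus_{j=b+1}^{c-1-b}\cP_S^b[-2j].
\end{equation}
Moreover, in $H_*(Q)$ we have
\begin{equation}\label{Ldec}
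\pi_*L(Q')=L(Q)+\sum_b\;\sum_{j=b+1}^{c-1-b}(-1)^jL(S;\cP_S^b).
\end{equation}
\end{proposition}

\begin{proof}
Locally over $Q$ the map $\pi$ is a finite quotient of the projective map $W^R\times C'\to W^R\times C$. The first Chern class $\eta$ of the orbifold line bundle dual to the exceptional divisor is defined on the whole of $Q'$. In every local model it is relatively ample.

The relative hard Lefschetz theorem is a local statement, so it holds for $\pi$ and $\eta$. By Deligne's criterion \cite{De}, $R\pi_*IC_{Q'}$ is then the direct sum of its shifted perverse cohomology sheaves. Locally each of these sheaves decomposes according to supports. That decomposition is unique, so it is global. We obtain $IC_Q$ and shifted local systems on $S$.

To identify the latter, compare the cohomology sheaves along $S$. The stalk of the direct image of $IC_{C'}$ at the vertex is $IH^*(E)$. The stalk of $IC_C$ is the primitive part of $IH^*(E)$. By Proposition \ref{tate} only even degrees occur. By the hard Lefschetz theorem for $E$, the system $\cP_S^b$ occurs in $IH^{2j}(E)$ for $b\le j\le c-1-b$. The term $j=b$ belongs to $IC_Q$. Since finite local systems are semisimple, this proves (\ref{dec}).

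For (\ref{Ldec}) we use the $L$-classes of self-dual complexes \cite{CS}. They are additive, invariant under cobordism, and commute with proper stratified maps. When the strata have even codimension, a self-dual complex is cobordant to its middle perverse cohomology sheaf.

If $c$ is odd, the middle perverse cohomology of (\ref{dec}) is $IC_Q$. Every inner sum in (\ref{Ldec}) has an even number of terms and vanishes, as required.

If $c$ is even, the middle perverse cohomology is the orthogonal sum of $IC_Q$ and the terms with $j=c/2$. These terms form the local system with fiber $IH_c^c(C')\simeq IH^{c-2}(E)$, whose intersection form is
\begin{equation}
(\alpha,\beta)\longmapsto-\int_E\alpha\beta\eta .
\end{equation}
By the Hodge--Riemann relations for intersection cohomology \cite{Sa}, the Lefschetz decomposition is orthogonal for this form. On the copy of $\cP_S^b$ the form is definite of sign $(-1)^{b+1}$. This sign equals $\sum_{j=b+1}^{c-1-b}(-1)^j$.
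\end{proof}

\section{Construction of the class}

Choose a sequence as in Theorem \ref{tower}. Let $f:Q_r\to Q$ be the composition. For a center $S$ occurring at any stage let $f_S:S\to Q$ be the induced map. Define
\begin{equation}\label{def}
Itd_y(Q)=f_*td_y(Q_r;\R)-\sum_S\sum_b\;\sum_{j=b+1}^{c(S)-1-b}(-y)^j\,f_{S*}td_y(S;\cP_S^b).
\end{equation}
Iterating (\ref{dec}) gives the parallel formula
\begin{equation}\label{total}
Rf_*\R_{Q_r}\simeq IC_Q\oplus\bigoplus_{S,b,j}Rf_{S*}\cP_S^b[-2j],
\end{equation}
with the same range of indices.

\begin{proof}[Proof of Theorem \ref{class}]
Consider a deformation as in Theorem \ref{tower}(3). It does not change the zero levels, so it does not change the orbifolds $Q_r$ and $S$. Their almost complex structures, the bundles $N$ and the maps to $Q$ vary continuously. Hence no term of (\ref{def}) changes, and the class is independent of the choices. Its degree has integer coefficients, because this is true for each term. Property (1) is clear.

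For (2) use the algebraic sequence, see Remark \ref{choices}(b). Then (\ref{total}) is a decomposition of Hodge modules. By Proposition \ref{tate} the local system placed in degree $2j$ has type $(j,j)$. Take cohomology and apply (iv).

The Euler characteristic in (3) follows from (\ref{total}) and (i). All exponents $j$ in (\ref{def}) are positive, so $I\chi_0(Q)$ is the Todd genus of $Q_r$. By \cite[\S2]{MS} it equals the Todd genus of $M$.

Property (4) follows from (\ref{Ldec}) and (ii).

Finally, the range of $j$ is symmetric about $c(S)/2$, and $\dim_\R S=2(n-c(S))$. So (5) follows from (iii).
\end{proof}

\section{Contribution of a singular fixed point}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the sequence of blow-ups $T$-equivariantly. By (\ref{def}) and (\ref{total}), the left sides of (\ref{bb}) and (\ref{frankel}) are expressed through the orbifolds $Q_r$ and $S$. Apply Proposition \ref{orb} to each of them. Group the resulting terms according to the component of $Q^T$ over which they lie.

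Near a component $F$ contained in the open stratum, sufficiently small blow-ups change nothing. Such a component contributes $(-y)^{n^+(F)}\chi_y(F)$ and $t^{2n^+(F)}P_t(F)$.

Let $q=[z]$ be one of the remaining fixed points. The orbit $Kz$ is an isotropic orbit of $K\times T$. By the equivariant normal form theorem, a neighbourhood of it is isomorphic to a neighbourhood of $K/H$ in the affine K\"ahler manifold $K_\C\times_{H_\C}W$. The quotient of this manifold is $X_q$.

The terms lying over $q$ involve only compact fixed orbifolds, their local systems and their normal weights. They are unchanged by deformations. By Remark \ref{choices} we may therefore compute them from the algebraic sequence of blow-ups of $X_q$. We keep the letters $f$, $S$, $f_S$ for that sequence, and denote its last term by $\widetilde X$. The fixed components over the vertex are now projective orbifolds.

Let $(B,\cL)$ be $(\widetilde X,\R)$ or one of the pairs $(S,\cP_S^b)$. Put
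\begin{equation}
h(B,\cL)=\sum_{G\subset B^{\C^*}}(uv)^{n^+(G)}\sum_{k,l}h^{k,l}(G;\cL)\,u^kv^l,
\end{equation}
where $G$ runs over the fixed components. Define
\begin{equation}
h_q(u,v)=h(\widetilde X,\R)-\sum_{S,b,j}(uv)^j\,h(S,\cP_S^b).
\end{equation}
By (iv), the contribution of $q$ to $I\chi_y(Q)$ is $h_q(y,-1)$. Its contribution to the Poincar\'e polynomial is $h_q(t,t)$. It remains to show that $h_q(u,v)=p_q(uv)$.

The map $B\to X_q$ is projective and equivariant. So the preimage $B^+$ of $X_q^+$ is the union of the cells $G^+$, and they can be ordered to give a filtration by closed subsets. Formula (\ref{cell}) holds with coefficients in $\cL$, and the groups in it are pure. Hence $H_c^*(B^+;\cL)$ is pure with Hodge polynomial $h(B,\cL)$.

For the algebraic sequence, (\ref{total}) is the decomposition of Hodge modules
\begin{equation}
Rf_*\R_{\widetilde X}\simeq IC_{X_q}\oplus\bigoplus_{S,b,j}Rf_{S*}\cP_S^b(-j)[-2j],
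\end{equation}
where $\cP_S^b$ is given the type $(0,0)$. Restrict it to $X_q^+$ and take cohomology with compact supports. Proper base change shows that $h_q$ is the Hodge polynomial of $H_c^*(X_q^+;IC_{X_q})$. By Proposition \ref{tate} this polynomial is $p_q(uv)$.
\end{proof}

\section{Beyond the $\chi_y$-genus}\label{open}

The class $Itd_y(Q)$ is built from a presentation of $Q$ as a quotient. We have not proved that it depends only on $Q$ as a stratified Poisson space. The specialization $Itd_1(Q)$ and the number $I\chi_{-1}(Q)$ are invariants of the oriented stratified space. Under the assumption of Corollary \ref{finite}, so is the whole polynomial $I\chi_y(Q)$.

For projective quotients the Betti numbers in Corollary \ref{finite} are unimodal, by the hard Lefschetz theorem. Our proofs use that theorem only in the algebraic local models, so they give no such inequalities for $Q$. Already for trivial $K$, Karshon asked whether hard Lefschetz holds when the fixed points are isolated, and Tolman asked whether the Betti numbers are unimodal. Unimodality is known up to real dimension ten, see \cite{Ch}.

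\end{document}
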